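\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\marg}{\mathrm{marg}}
\newcommand{\cop}{\mathrm{cop}}
\newcommand{\iid}{\mathrm{iid}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{\textbf{Can Copula Forecasts Be Compared\\ When the Marginals Are Wrong?}}
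\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Fissler and Hoga proved that the copula is multi-objective elicitable together with the marginals. Their score is guaranteed to favor the true copula only if the marginal forecasts are correct. We remove this requirement and determine the price. With one observation, no score orders even two given copulas correctly for all marginals. With a window of observations that share their unknown marginals, a bounded rank score elicits the copula on its own, provided the window length is random and unbounded. For a fixed length $m$ in dimension $d$, we extend the Fissler--Hoga score so that the true copula beats every forecast at distance more than $Kd/m$, whatever the marginal forecasts are. Here $K$ is an absolute constant. This rate is optimal in both $m$ and $d$ among all scores, and the order $1/m$ cannot be improved even for i.i.d.\ data. We also obtain a finite-sample test for comparing time-varying copula forecasts.
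\end{abstract}

\section{Motivation}

Copulas let a forecaster model dependence separately from the marginal distributions. One would like to evaluate the two parts separately as well. In particular, a forecaster who reports the true copula should win a comparison of copula forecasts even if her marginal model is poor.

The strongest general result on this problem that we know of is due to \citet{FH}. They prove that the copula is not elicitable, but that the copula and the marginals together have a bivariate score that is strictly consistent in the lexicographic order. As they point out in their Remark~11, the copula component of that score carries a guarantee only under correct marginal forecasts. Example~\ref{ex:fail} below shows that the ranking can otherwise be reversed.

The aim of this paper is to dispense with correct marginals. This is impossible with a single verifying observation (Proposition~\ref{prop:one}). We therefore allow the score to consult a few subsequent observations. These need only have the same unknown conditional marginals, while their copulas may vary freely. Applied to probability transforms, this condition asks that the error in the marginal forecasts be stable over time. Correct marginal forecasts are a special case.

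Our first contribution, Theorem~\ref{thm:main}, strengthens the multi-objective elicitability theorem of \citet{FH}. With a random number of observations, the copula is elicitable without any marginal forecast. With $m$ observations, a trivariate score keeps their guarantee and, under arbitrary marginal forecasts, also identifies the true copula up to $O(d/m)$ in the supremum norm. For $m=1$ it is equivalent to their score.

Our second contribution is to show that nothing better exists. Theorem~\ref{thm:pairs} reduces arbitrary scores to ranks, at the cost of a constant factor in the sample size for fixed $d$. Theorem~\ref{thm:lower} deduces that the rate $d/m$ is optimal and that no fixed number of observations elicits the copula. Our third contribution is a test of predictive ability that needs neither correct marginals nor mixing conditions (Theorem~\ref{thm:test}).

Several ingredients come from earlier work. Scores with several i.i.d.\ observations were studied by \citet{CFMW}, and \citet{FKW} used random sample sizes to implement losses that no fixed sample size permits. For copulas, \citet{CS} give a two-observation score for data already on the uniform scale, and \citet{ZB} propose rank-adjusting the probability transforms to counter misspecified marginals. Our score is a kernel score \citep{GR} in which the kernel is estimated without bias from ranks, in the tradition of \citet{Hoe48}. That the rank distributions for all sample sizes together determine a bivariate copula is known from the theory of permutation limits \citep{HKMRS}; see \citet{BG} for tests built on this fact. We credit the ideas borrowed for individual proofs where they are used.

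Section~\ref{sec:def} fixes the setting, Section~\ref{sec:main} presents the main results, and Section~\ref{sec:test} gives the test. Section~\ref{sec:concl} discusses what remains open. All proofs are in the Appendix.

\section{Notation and Definitions}\label{sec:def}

\subsection{Copulas, Moments and Ranks}

Let $d\ge2$. We write $\F(\R^d)$ for the distributions on $\R^d$ with continuous marginals $F_1,\ldots,F_d$, and $\C$ for the $d$-dimensional copulas. The copula of $Y\sim F\in\F(\R^d)$ is the distribution function of $(F_1(Y_1),\ldots,F_d(Y_d))$. Distances between copulas are measured in the supremum norm $\|\cdot\|_\infty$. The moments of $C\in\C$ are
\[
\mu_k(C)=\int u_1^{k_1}\cdots u_d^{k_d}\,dC(u),\qquad k\in\N_0^d,
\]
and $|k|=k_1+\cdots+k_d$ is the total degree.

For a tuple $y_{1:m}=(y_1,\ldots,y_m)$ of vectors in $\R^d$, let $y_{it}$ be the $i$th coordinate of $y_t$. If no coordinate has ties, $R(y_{1:m})$ is the $d\times m$ array whose $(i,t)$ entry is the rank of $y_{it}$ among $y_{i1},\ldots,y_{im}$. We write $P_m(C)$ for the law of this array under $m$ independent draws from $C$.

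\subsection{Windows and Scores}

On $\R^p$ we use the strict lexicographic order: $x\prec y$ if $y-x$ is nonzero and its first nonzero entry is positive. Scores with values in such an ordered space were introduced by \citet{FHb}.

Let $s_1,\ldots,s_d$ be strictly proper scoring rules on $\F(\R)$. Let $s$ be strictly proper on the members of $\F(\R^d)$ supported on $[0,1]^d$. For marginal forecasts $G=(G_1,\ldots,G_d)\in\F(\R)^d$, put
\[
S_{\marg}(G,y)=\sum_{i=1}^d s_i(G_i,y_i),\qquad
S_{\cop}(C,G,y)=s\big(C,(G_1(y_1),\ldots,G_d(y_d))\big).
\]
Whenever these two scores appear, their expectations are assumed to exist. Theorem~10 of \citet{FH} states that, for $Y\sim F\in\F(\R^d)$, the expectation of $(S_{\marg},S_{\cop})$ has a unique lexicographic minimizer $(C,G)$, namely the copula and the marginals of $F$.

\begin{defn}
A sequence $Y_1,Y_2,\ldots$ of random vectors, finite or infinite, is a \emph{window} for $F\in\F(\R^d)$ if $Y_1\sim F$ and
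\[
\Pr\{Y_{it}\le y\mid Y_1,\ldots,Y_{t-1}\}=F_i(y)\qquad\text{for all } t\ge2,\ 1\le i\le d,\ y\in\R .
\]
The copula of $F$ is called the copula of the window.
\end{defn}

The forecast concerns $Y_1$, and the later entries serve only as a yardstick. Every i.i.d.\ sample from $F$ is a window, and a window of length one is the usual verifying observation.

\begin{defn}
An \emph{$m$-score} is a map $S\colon\C\times(\R^d)^m\to\R^p$, for some $p\ge1$, that is Borel in the observations and integrable under every window with bounded support. It \emph{separates} two distinct copulas $C,C'$ if
\[
\E[S(C,Y_{1:m})]\prec\E[S(C',Y_{1:m})]
\]
for every window with copula $C$, and the reverse holds for every window with copula $C'$. Windows under which these scores are not integrable are disregarded. The \emph{resolution} of $S$ is
\[
\rho(S)=\sup\big\{\|C-C'\|_\infty : C\ne C' \text{ are not separated by } S\big\},\qquad \sup\emptyset=0 .
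\]
Using only i.i.d.\ windows gives the quantity $\rho^{\iid}(S)\le\rho(S)$.
\end{defn}

Thus the true copula beats every forecast farther away than $\rho(S)$, and $S$ is strictly consistent for the copula exactly when $\rho(S)=0$. A score that also takes marginal forecasts or other auxiliary reports is covered by holding those reports fixed.

\section{Main Results}\label{sec:main}

\subsection{One Observation Separates No Two Copulas}

\begin{example}\label{ex:fail}
Let $Y$ have two independent standard normal coordinates, and let both marginal forecasts be $\mathcal N(-1,1)$. With the log-score for $s$, the Gaussian copula with correlation $r$ has expected score
\[
\E[S_{\cop}]=\tfrac12\log(1-r^2)+\frac{2r^2-r}{1-r^2}.
\]
This is $0$ at the true value $r=0$ and $\frac12\log\frac34<0$ at $r=\frac12$. The marginal scores of the two forecasts coincide, so $(S_{\marg},S_{\cop})$ prefers the wrong copula.
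\end{example}

No other choice of score avoids such reversals.

\begin{prop}\label{prop:one}
No $1$-score separates any pair of distinct copulas.
\end{prop}

For unrestricted marginals, this sharpens the non-elicitability result in Proposition~4 of \citet{FH}. Elicitability fails even if the copula is known to be one of two given candidates.

\subsection{Copulas Are Elicitable From Windows}

For $u,v\in[0,1]^d$, define the kernel
\[
\kappa(u,v)=\frac1d\sum_{i=1}^d\big[u_iv_i+(1-u_i)(1-v_i)\big]\in[0,1].
\]
Given $y_{1:m}$, let $b_t=(\one\{y_{it}\le y_{i1}\})_{i=1,\ldots,d}$ record how $y_t$ compares with $y_1$. Our \emph{rank score} is
\begin{equation}\label{eq:score}
S_m(C,y_{1:m})=\iint\kappa(u,v)^{m-1}\,dC(u)\,dC(v)-2\int\prod_{t=2}^m\kappa(b_t,v)\,dC(v).
\end{equation}
It takes values in $[-2,1]$ and involves no marginal forecast. It needs no copula density and can be evaluated by simulating from $C$.

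\begin{lem}\label{lem:div}
For every window with copula $C$ and every $C'\in\C$,
\[
\E[S_m(C',Y_{1:m})]-\E[S_m(C,Y_{1:m})]=D_m(C',C):=\iint\kappa^{m-1}\,d(C'-C)\,d(C'-C).
\]
Moreover $0\le D_m\le2$, and $D_m(C',C)=0$ if and only if $\mu_k(C')=\mu_k(C)$ for all $|k|<m$.
\end{lem}

The resolution of $S_m$ is therefore governed by a moment problem.

\begin{prop}\label{prop:moments}
There is an absolute constant $K$ such that, for all $m\ge1$ and $d\ge2$, any $C,C'\in\C$ with $\mu_k(C)=\mu_k(C')$ for all $|k|<m$ satisfy $\|C-C'\|_\infty\le Kd/m$.
\end{prop}

Bounding distances through matching moments is a standard approach; see \citet{KM} and \citet{KV}. The difficulty here is the linear dependence on $d$, since splitting the degree among the coordinates yields only $d^2/m$. Our construction lets all coordinates share the degree. It was suggested by the variable-time search of \citet{Amb}, although the proof uses no result from there.

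\begin{thm}\label{thm:main}
Let $F\in\F(\R^d)$ have copula $C$, and let $Y_1,Y_2,\ldots$ be a window for $F$.
\begin{enumerate}
\item[(i)] \emph{Random length.} Let $M$ be a positive random integer with unbounded support, independent of the infinite window. Then
\[
\E[S_M(C,Y_{1:M})]<\E[S_M(C',Y_{1:M})]\qquad\text{for all } C'\in\C\setminus\{C\}.
\]
Hence each component of $(S_{\marg},S_M)$ is strictly consistent for its own target, regardless of what is reported for the other.

\item[(ii)] \emph{Fixed length.} For every $m\ge1$ we have $\rho(S_m)\le Kd/m$. The expectation of
\[
\mathbf S_m(C',G,Y_{1:m})=\big(S_m(C',Y_{1:m}),\ S_{\marg}(G,Y_1),\ S_{\cop}(C',G,Y_1)\big)
\]
has the true copula and marginals as its unique lexicographic minimizer. In addition, for \emph{all} marginal forecasts $G$ and $G'$,
\[
\E[\mathbf S_m(C,G,Y_{1:m})]\prec\E[\mathbf S_m(C',G',Y_{1:m})]\qquad\text{whenever }\|C'-C\|_\infty>Kd/m .
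\]
\end{enumerate}
\end{thm}

Since $S_1\equiv-1$, the case $m=1$ of (ii) is Theorem~10 of \citet{FH}. In (i) one may take $M-1$ to be Poisson distributed, so that long windows are rarely needed.

\begin{rem}
Some link between the later observations and the marginals of $Y_1$ is indispensable. Without one, $Y_2,\ldots,Y_m$ could be independent of $Y_1$ with a fixed law. Integrating them out would give a $1$-score, to which Proposition~\ref{prop:one} applies.
\end{rem}

\subsection{Arbitrary Scores Reduce to Ranks}

A general score may use the numerical values of the observations. Its expected differences may also come arbitrarily close to zero as the marginals vary. The next result limits what can be gained from this freedom.

\begin{thm}\label{thm:pairs}
Let $C\ne C'$ be copulas and $m\ge1$.
\begin{enumerate}
\item[(i)] Some $m$-score separates $C$ and $C'$ if $\mu_k(C)\ne\mu_k(C')$ for some $k$ with $|k|<m$, and only if this holds for some $k$ with $\max_ik_i<2m$.
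\item[(ii)] Some $m$-score separates $C$ and $C'$ on i.i.d.\ windows if $P_m(C)\ne P_m(C')$, and only if $P_{(d+1)m}(C)\ne P_{(d+1)m}(C')$.
\end{enumerate}
In each part, a single real-valued score separates all pairs that meet the sufficient condition.
\end{thm}

The proof uses Ramsey's theorem to pass from values to ranks, as \citet{MSM} did for decision trees. That step loses strict inequalities, so we supplement it with an argument that forces exact equality.

The theorem characterizes the families of copulas that can be elicited from a window of some fixed length when the marginals are unrestricted. They are those whose members are identified by finitely many moments. For i.i.d.\ windows, they are those on which some $P_m$ is injective.

\begin{example}
A Gaussian copula is determined by its pairwise Spearman correlations, hence by its moments of degree two. So $S_3$ is strictly consistent within the Gaussian family, in every dimension and for all continuous marginals. On i.i.d.\ windows two observations suffice, because $P_2$ determines the pairwise Kendall correlations. One observation does not suffice, by Proposition~\ref{prop:one}.
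\end{example}

\subsection{The Rate Is Optimal}

\begin{thm}\label{thm:lower}
For all $m\ge1$ and $d\ge2$, every $m$-score $S$ satisfies
\[
\rho(S)\ge\frac1{160}\min\Big\{1,\frac dm\Big\}
\qquad\text{and}\qquad
\rho^{\iid}(S)\ge\frac1{40}\min\Big\{1,\frac{\sqrt{d-1}}m\Big\}.
\]
\end{thm}

Together with Theorem~\ref{thm:main}, this shows that the best possible resolution is of exact order $\min\{1,d/m\}$, with absolute constants, and that the score \eqref{eq:score} attains this order. It also shows that the copula is not multi-objective elicitable from any fixed number of i.i.d.\ observations. In particular, unbounded support is necessary in Theorem~\ref{thm:main}(i) for any choice of score, because averaging over a bounded $M$ produces an $m$-score.

The i.i.d.\ bound adapts the cancellation behind the dynamical decoupling scheme of \citet{Uhr}. Lemma~\ref{lem:uhrig} in the Appendix is a version of the trigonometric argument of \citet{YL}.

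\begin{rem}
For fixed $d$, the largest distance between two copulas with the same rank law $P_m$ is of exact order $1/m$. Indeed, $S_m$ is a function of the ranks, so it cannot separate such a pair, which gives the upper bound. The pair constructed for the i.i.d.\ bound gives the lower bound. For $d=2$, this is the sharp rate at which pattern densities of order $m$ determine a permutation limit.
\end{rem}

\section{A One-Step Test}\label{sec:test}

Let $X_1,\ldots,X_n$ be $\R^d$-valued and adapted to a filtration $(\G_t)_{t\ge0}$.

\begin{assumption}\label{ass}
For each $i$, the conditional distribution function of $X_{it}$ given $\G_{t-1}$ is continuous, non-random and the same for all $t$. It need not be known.
\end{assumption}

In applications, $X_{it}$ is the probability transform of the observed series under a marginal forecast. The assumption holds if that forecast is correct. It also holds in location-scale models with fixed innovation marginals, as in \citet{CF}, if the conditional locations and scales are correct but fixed wrong innovation laws are used. Continuous, strictly increasing transforms leave the conditional copula unchanged.

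Let $C_t$ be the conditional copula of $X_t$ given $\G_{t-1}$, and let $C_{1t},C_{2t}$ be $\G_{t-1}$-measurable forecasts of it. Fix probabilities $(\pi_m)_{m\ge1}$ with unbounded support and finite mean $\bar m$. Then $D=\sum_m\pi_mD_m$ is positive on every pair of distinct copulas. As in \citet{CR}, the target is the average conditional score difference,
\[
\bar\delta_n=\frac1n\sum_{t=1}^n\big[D(C_{1t},C_t)-D(C_{2t},C_t)\big],
\]
which involves only copulas. We estimate it without randomization by
\[
\bar d_n=\frac1n\sum_{m=1}^n\pi_m\sum_{t=1}^{n-m+1}d_{t,m},\qquad
d_{t,m}=S_m(C_{1t},X_{t:t+m-1})-S_m(C_{2t},X_{t:t+m-1}).
\]

\begin{thm}\label{thm:test}
Let Assumption~\ref{ass} hold. For $\alpha\in(0,1)$, put $c_n=\sqrt{8\bar m\log(1/\alpha)/n}+2\bar m/n$. Then, for every $n$,
\[
\Pr\{\bar d_n-\bar\delta_n>c_n\}\le\alpha
\qquad\text{and}\qquad
\Pr\{\bar d_n-\bar\delta_n<-c_n\}\le\alpha .
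\]
Hence rejecting when $\bar d_n>c_n$ is a level-$\alpha$ test of $H_0\colon\bar\delta_n\le0$ almost surely. Its power tends to one if $\sqrt n\,\bar\delta_n\to\infty$ in probability.
\end{thm}

The null holds whenever $C_{1t}=C_t$ for all $t$. So a true copula forecast is declared inferior with probability at most $\alpha$, and no preliminary comparison of the marginal forecasts is required.

\section{Conclusion}\label{sec:concl}

Copula forecasts can be compared without correct marginals if the verifying observation can be ranked against others with the same marginals. A window of random unbounded length gives strict consistency. A window of length $m$ gives resolution of order $\min\{1,d/m\}$, and no score does better.

Some questions remain. For i.i.d.\ windows we have the exact order in $m$, but our bounds place the dependence on the dimension only between $\sqrt d$ and $d$. The constants have not been optimized. Finally, resolution concerns the sign of an expected score difference and not its size. Detecting fine differences may take long samples, and we have not studied how the weights $\pi_m$ should be chosen for power.

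\appendix
\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

Let $O\subseteq([0,1]^d)^m$ be the set of tuples without ties in any coordinate. Let $\Psi$ be the set of maps $\psi(u)=(\psi_1(u_1),\ldots,\psi_d(u_d))$ with each $\psi_i\colon[0,1]\to[0,1]$ continuous and strictly increasing. Such coordinatewise maps act on tuples entry by entry. A \emph{basic window} for a copula $C$ is a tuple $\bU=(U_1,\ldots,U_m)$ of independent random vectors with uniform marginals and $U_1\sim C$. It lies in $O$ almost surely.

\begin{lem}\label{lem:smooth}
Let an $m$-score $S$ separate $C$ and $C'$, and let $\bU,\bU'$ be basic windows for $C,C'$. Then there is a bounded continuous $\tilde\Delta\colon O\to\R^p$ with
\begin{equation}\label{eq:smooth}
\E[\tilde\Delta(\psi\bU')]\prec0\prec\E[\tilde\Delta(\psi\bU)]\qquad\text{for all }\psi\in\Psi .
\end{equation}
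If $\bU$ and $\bU'$ are i.i.d.\ windows, separation on i.i.d.\ windows suffices.
\end{lem}

\begin{proof}
Put $\Delta=S(C',\cdot)-S(C,\cdot)$ and $Q=[0,m+1]^d$. We first show that $\Delta$ is essentially bounded on $Q^m$. Otherwise, Lebesgue's differentiation theorem gives, for each $n\ge1$, cubes $B_{n1},\ldots,B_{nm}\subseteq Q$ such that the mean of $|\Delta|$ over their product exceeds $n2^{nm}$. An i.i.d.\ window from the mixture $\sum_n2^{-n}m^{-1}\sum_t\mathrm{Unif}(B_{nt})$ then has $\E|\Delta|\ge nm^{-m}$ for all $n$. This contradicts integrability.

Let $\gamma_i(u)=u+\sum_{j=0}^{m-1}\xi_{ij}u^j$ with independent standard uniform $\xi_{ij}$, and set $\tilde\Delta(\bu)=\E[\Delta(\gamma\bu)]$. For $\bu\in O$ the relevant Vandermonde matrices are invertible. So $\gamma\bu$ is uniform on a non-degenerate parallelepiped in $Q^m$, with a density that depends $L^1$-continuously on $\bu$. Hence $\tilde\Delta$ is bounded and continuous on $O$.

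For each realization of $\gamma$, the tuples $\gamma\psi\bU$ and $\gamma\psi\bU'$ are bounded windows with copulas $C$ and $C'$. Thus $\E[\Delta(\gamma\psi\bU')\mid\gamma]\prec0\prec\E[\Delta(\gamma\psi\bU)\mid\gamma]$. Strict lexicographic inequalities survive averaging, as one sees from the first component that is not almost surely zero. Fubini's theorem now gives \eqref{eq:smooth}.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:one}}]
Suppose some pair is separated, and apply Lemma~\ref{lem:smooth} with $m=1$, so that $O=[0,1]^d$. Let $g$ be the first component of $\tilde\Delta$ that does not vanish identically. Then $\E[g(\psi\bU')]\le0\le\E[g(\psi\bU)]$ for all $\psi\in\Psi$. Taking $\psi(u)=(1-\varepsilon)a+\varepsilon u$ and $\varepsilon\downarrow0$ gives $g(a)=0$ for every $a\in[0,1]^d$, a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:div}}]
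Let $U=(F_i(Y_{i1}))_{i\le d}\sim C$. The window property gives $\E[b_t\mid Y_{1:t-1}]=U$ for $t\ge2$. Since $\kappa$ is affine in its first argument, successive conditioning yields
\[
\E\Big[\prod_{t=2}^m\kappa(b_t,v)\Bigm|Y_1\Big]=\kappa(U,v)^{m-1}.
\]
Hence $\E[S_m(C',Y_{1:m})]=\iint\kappa^{m-1}dC'dC'-2\iint\kappa^{m-1}dC\,dC'$, which proves the identity. The bound $D_m\le2$ follows from $0\le\kappa\le1$. Finally, $\kappa(u,v)=\frac12+\frac2d\sum_i(u_i-\frac12)(v_i-\frac12)$. By the multinomial theorem,
\[
D_m(C',C)=\sum_{|k|<m}w_k\Big(\int\prod_i(u_i-\tfrac12)^{k_i}\,d(C'-C)(u)\Big)^2
\]
with all $w_k>0$. The products appearing here span the polynomials of total degree less than $m$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:moments}}]
We may assume $m\ge2$. The symbol $\lesssim$ hides absolute constants only. All roots and powers are principal values.

\textbf{Step 1: A bounded holomorphic function.}
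For $x\in[-1,1]$ and complex $|z|<1$, put
\[
\xi=\frac{2xz}{1-z^2},\qquad \beta=\frac{1+z^2}{1-z^2},\qquad
w=\xi+\sqrt{1+\xi^2},\qquad \zeta=\frac{\beta}{1+\xi^2}.
\]
We have $\re\beta>0$ and $1+\xi^2=(1-x^2)+x^2\beta^2\notin(-\infty,0]$, so these functions are holomorphic in $z$. From $1/\zeta=(1-x^2)/\beta+x^2\beta$ we get $\re\zeta>0$. From $w+1/w=2\sqrt{1+\xi^2}$ we get $\re w>0$. Also $w-1/w=2\xi$, so $2\re\xi=(1-|w|^{-2})\re w$ and $|\xi|\le\max\{|w|,1/|w|\}$. Consequently,
\begin{equation}\label{eq:w}
|w|\ge|\xi|\ \text{ if }\re\xi>0,\qquad |w|\le1/|\xi|\ \text{ if }\re\xi<0 .
\end{equation}
Define $v=w^{3/4}(\zeta/m)^{1/4}$ and $h(x,z)=(1+v)^{-8}$. Since $\re v>0$,
\begin{equation}\label{eq:h}
|h|\le\min\{1,|v|^{-8}\},\qquad |1-h|\le8|v| .
\end{equation}
For small $|z|$, $h$ is a holomorphic function of the pair $(xz,z)$. Therefore the coefficient of $z^j$ in $h(x,z)$ is a polynomial in $x$ of degree at most $j$.

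\textbf{Step 2: Approximation of a step.}
Let $r=1-1/m$ and $z=re^{\mathrm it}$ with $|t|\le\pi$. We claim that
\begin{equation}\label{eq:L1}
\int_{-1}^1\big|h(x,z)-\one\{x\le0\}\big|\,dx\lesssim\frac{(1+m|t|)^2}m .
\end{equation}
For $|t|>\pi/4$ this holds because the left side is at most $4$. So let $|t|\le\pi/4$, and put $\sigma=|1-z^2|$ and $L=m\sigma$. Then
\[
1\le L\le2(1+m|t|),\qquad 1\le|1+z^2|\le2,\qquad |\xi|\ge|x|/\sigma .
\]
Moreover, $\re\xi=2x(1-r^2)\re(z)/\sigma^2$ has the sign of $x$. If $|x|\ge2\sigma$, then $|\xi|\ge2$, and so
\[
\frac4{5L|\xi|^2}\le\frac{|\zeta|}m\le\frac8{3L|\xi|^2}.
\]
Combining this with \eqref{eq:w} gives $|v|^4\le3(\sigma/|x|)^5$ for $x\le-2\sigma$, and $|v|^4\ge4x/(5L\sigma)$ for $x\ge2\sigma$. By \eqref{eq:h}, the integral in \eqref{eq:L1} is at most
\[
8\sigma+8\cdot3^{1/4}\int_{2\sigma}^\infty\Big(\frac\sigma x\Big)^{5/4}dx
+\int_0^\infty\min\Big\{1,\Big(\frac{5L\sigma}{4x}\Big)^2\Big\}dx
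\lesssim L\sigma=\frac{L^2}m .
\]
This proves the claim.

\textbf{Step 3: The polynomial.}
Let $J(t)\propto(\sin(Nt/2)/\sin(t/2))^4$ with $N=\lceil m/2\rceil$ be the Jackson kernel, normalized to have integral one on $[-\pi,\pi]$. It is a nonnegative trigonometric polynomial of degree $2N-2<m$, and $\int_{-\pi}^\pi t^2J(t)\,dt\lesssim m^{-2}$ \citep[Chapter~7, Section~2]{DL}. Set
\[
P(x_1,\ldots,x_d)=\int_{-\pi}^\pi\prod_{i=1}^dh(x_i,re^{\mathrm it})\,J(t)\,dt .
\]
The coefficient of $z^j$ in $\prod_ih(x_i,z)$ has total degree at most $j$, and integration against $J$ removes all terms with $j\ge m$. So $P$ is a polynomial of total degree less than $m$. Since $|h|\le1$,
\[
\Big|P(x)-\prod_i\one\{x_i\le0\}\Big|\le\sum_i\epsilon(x_i),\qquad
\epsilon(x):=\int_{-\pi}^\pi\big|h(x,re^{\mathrm it})-\one\{x\le0\}\big|J(t)\,dt .
\]
By \eqref{eq:L1}, $\int_{-1}^1\epsilon(x)\,dx\lesssim1/m$.

Now let $U\sim C$, $U'\sim C'$ and $u\in[0,1]^d$. Each $U_i-u_i$ has a density bounded by one on $[-1,1]$. Hence $|\E[P(U-u)]-C(u)|\lesssim d/m$, and likewise for $C'$. The moment condition gives $\E[P(U-u)]=\E[P(U'-u)]$, which completes the proof.
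\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
(i) By Lemma~\ref{lem:div}, the expected score difference is $\sum_m\Pr\{M=m\}D_m(C',C)$, and all terms are nonnegative. Distinct distributions on $[0,1]^d$ differ in some moment. So $D_m(C',C)>0$ for all large $m$, and the sum is positive.

(ii) If $\|C'-C\|_\infty>Kd/m$, then $D_m(C',C)>0$ by Lemma~\ref{lem:div} and Proposition~\ref{prop:moments}. This proves the bound on $\rho(S_m)$ and the last assertion. Now take any report $(C',G)$ other than the true one. If $D_m(C',C)>0$, the first component favors the true report. Otherwise the first components tie, and the other two favor the true report by Theorem~10 of \citet{FH}.
\end{proof}

The next lemma is the basis of the remaining lower bounds.

\begin{lem}\label{lem:ramsey}
Let $\bU,\bU'$ be basic windows for $C\ne C'$. Let $\bV=(V_1,\ldots,V_m)$ be i.i.d.\ uniform on $[0,1]^d$ and independent of them. Suppose that the $d\times2m$ rank arrays $R(\bU,\bV)$ and $R(\bU',\bV)$ have the same law. Then no $m$-score separates $C$ and $C'$. If $\bU$ and $\bU'$ are i.i.d.\ windows, none separates them on i.i.d.\ windows.
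\end{lem}

\begin{proof}
Suppose otherwise. By Lemma~\ref{lem:smooth}, $\E[\tilde\Delta(\psi\bU)]-\E[\tilde\Delta(\psi\bU')]\succ0$ for all $\psi\in\Psi$. Let $g$ be the first component of $\tilde\Delta$ for which this difference is not identically zero on $\Psi$. Then
\[
\Gamma(\psi):=\E[g(\psi\bU)]-\E[g(\psi\bU')]\ge0\qquad\text{for all }\psi\in\Psi .
\]
We show that $\Gamma\equiv0$, which is a contradiction.

Fix $n\ge1$. A \emph{labelling} is a tuple $\ell=(\ell_1,\ldots,\ell_d)$ of nondecreasing maps $[0,1]\to\{1,\ldots,n\}$. A \emph{type} is a pair $\tau=(l,r)$, where $l\in\{1,\ldots,n\}^{d\times m}$ and $r$ is a $d\times m$ rank array.

\textbf{Step 1: Passing to types.}
For $1\le j\le n$ and $k\ge1$, put $a(j,k)=(j-2^{-k})/n$. These points increase in the lexicographic order of $(j,k)$. For a type $\tau=(l,r)$ and a set $I=\{k_1<\cdots<k_{dm}\}\subset\N$, define $y(\tau,I)\in O$ by
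\[
y(\tau,I)_{it}=a\big(l_{it},k_{(i-1)m+r_{it}}\big).
\]
Ramsey's theorem says that every finite coloring of the $dm$-element subsets of $\N$ is constant on those contained in some infinite set. There are finitely many types, and $g$ is bounded. So for $\varepsilon>0$ there is an infinite set $H=\{h_1<h_2<\cdots\}$ such that, for each $\tau$, the values $g(y(\tau,I))$ with $I\subset H$ differ by at most $\varepsilon$. Let $\Lambda_\varepsilon(\tau)$ be one of these values.

Given a labelling $\ell$ and $q\in\N$, consider the nondecreasing step functions
\[
\phi_i(u)=a\big(\ell_i(u),h_{(i-1)q+\lceil qu\rceil}\big),\qquad 0<u\le1 .
\]
With probability at least $1-dm^2/q$, the numbers $\lceil qU_{it}\rceil$, $t=1,\ldots,m$, are distinct for every $i$. On that event, $\phi\bU=y((\ell\bU,R(\bU)),I)$ for some $I\subset H$. The same holds for $\bU'$. Choose maps in $\Psi$ whose coordinates converge almost everywhere to the $\phi_i$. Since $\Gamma\ge0$ and $g$ is bounded and continuous on $O$,
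\[
\E[\Lambda_\varepsilon(\ell\bU,R(\bU))]-\E[\Lambda_\varepsilon(\ell\bU',R(\bU'))]\ge-2\varepsilon-4\|g\|_\infty dm^2/q .
\]
Let $q\to\infty$. Then let $\varepsilon\to0$ along a sequence on which $\Lambda_\varepsilon$ converges to some $\Lambda$. We obtain
\[
\bar\Gamma(\ell):=\E[\Lambda(\ell\bU,R(\bU))]-\E[\Lambda(\ell\bU',R(\bU'))]\ge0\qquad\text{for every labelling }\ell .
\]

\textbf{Step 2: Labellings with few values.}
Fix nondecreasing maps $\lambda_i\colon\{0,\ldots,m\}\to\{1,\ldots,n\}$. For $v\in([0,1]^d)^m$, define the labelling $\ell^v_i(u)=\lambda_i(\#\{t:v_{it}<u\})$. The pair $(\ell^{\bV}\bU,R(\bU))$ is a function of $R(\bU,\bV)$. So the hypothesis gives $\E[\bar\Gamma(\ell^{\bV})]=0$.

The map $v\mapsto\bar\Gamma(\ell^v)$ is nonnegative. It is also continuous, because all marginals are uniform. Hence it vanishes identically. Any labelling in which each $\ell_i$ takes at most $m+1$ values is of the form $\ell^v$ up to finitely many points in each coordinate. Thus $\bar\Gamma$ vanishes on all such labellings.

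\textbf{Step 3: All labellings.}
We use induction on the total number of values taken by $\ell_1,\ldots,\ell_d$. By Step~2, we may assume that some $\ell_i$ takes at least $m+2$ values. Let $l_0<\cdots<l_{m+1}$ be the smallest of them, taken on the intervals $J_0,\ldots,J_{m+1}$. For $B\subseteq\{1,\ldots,m+1\}$, define $\ell^B$ by lowering $\ell_i$ from $l_j$ to $l_{j-1}$ on $J_j$ for each $j\in B$. This is again a labelling. If $B\ne\emptyset$, then $\ell_i^B$ omits the value $l_{\max B}$, so $\bar\Gamma(\ell^B)=0$ by induction.

For any $\bu\in O$, one of $J_1,\ldots,J_{m+1}$ contains none of the $m$ points $u_{i1},\ldots,u_{im}$. Adding its index to $B$ or removing it leaves $\ell^B\bu$ unchanged. Therefore
\[
\sum_B(-1)^{|B|}\Lambda(\ell^B\bu,R(\bu))=0 .
\]
Taking expectations gives $\sum_B(-1)^{|B|}\bar\Gamma(\ell^B)=0$, and hence $\bar\Gamma(\ell)=0$.

\textbf{Step 4: Refining the grid.}
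Given $\psi\in\Psi$, take $\ell_i=\max\{1,\lceil n\psi_i\rceil\}$. For $\bu\in O$, the number $\Lambda(\ell\bu,R(\bu))$ is a limit of values of $g$ at points within $1/n$ of $\psi\bu$ in every entry. It therefore tends to $g(\psi\bu)$ as $n\to\infty$. By dominated convergence, $\Gamma(\psi)=\lim_n\bar\Gamma(\ell)=0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:pairs}}]
(i) Sufficiency follows from Lemma~\ref{lem:div}. For necessity, suppose that all moments with $\max_ik_i<2m$ agree. Let $U_1\sim C$ and $U_1'\sim C'$, and let all other entries of $\bU$ and $\bU'$ be uniform on $[0,1]^d$. Then, for each $d\times2m$ rank array $r$,
\[
\Pr\{R(\bU,\bV)=r\mid U_1=u\}=\prod_{i=1}^d\frac{u_i^{r_{i1}-1}(1-u_i)^{2m-r_{i1}}}{(r_{i1}-1)!\,(2m-r_{i1})!},
\]
and the same formula holds for $\bU'$. This polynomial has degree $2m-1$ in each variable, so Lemma~\ref{lem:ramsey} applies.

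(ii) For sufficiency, use the Brier score $\sum_r\big(P_m(C)(r)-\one\{R(y_{1:m})=r\}\big)^2$. Its expected excess is the squared Euclidean distance between the two rank laws. For necessity, suppose that $P_{(d+1)m}(C)=P_{(d+1)m}(C')$. Draw $U_1,\ldots,U_{(d+1)m}$ independently from $C$. Put $\bU=U_{1:m}$ and $V_{it}=U_{i,im+t}$. The $V_{it}$ come from distinct draws, so they are independent uniforms and independent of $\bU$. Moreover, $R(\bU,\bV)$ is a function of $R(U_{1:(d+1)m})$. The same construction for $C'$ thus gives the same law, and Lemma~\ref{lem:ramsey} applies.
\end{proof}

In the next two proofs we parametrize $[0,1]$ by $u(\theta)=(1-\cos\theta)/2$ for $\theta\in[0,\pi]$.

\begin{lem}\label{lem:uhrig}
Let $N\ge2$ be an integer and $f(u(\theta))=\sin N\theta$. If $k<N$ and $\epsilon\in\{0,1\}^k$ has an odd sum, then
\[
\int_{0<x_1<\cdots<x_k<1}\ \prod_{j:\,\epsilon_j=1}f(x_j)\,dx=0 .
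\]
\end{lem}

\begin{proof}
Let $I_0=1$ and $I_j(\theta)=\frac12\int_0^\theta I_{j-1}(\varphi)(\sin N\varphi)^{\epsilon_j}\sin\varphi\,d\varphi$. The integral in question is $I_k(\pi)$. We claim that $I_j$ is a linear combination of
\begin{itemize}
\item terms $\cos((aN+b)\theta)$ with $a$ even and $|b|\le j$, if $\epsilon_1+\cdots+\epsilon_j$ is even;
\item terms $\sin((aN+b)\theta)$ with $a$ odd and $|b|\le j$, if $\epsilon_1+\cdots+\epsilon_j$ is odd.
\end{itemize}
Here $a$ and $b$ are integers. The claim holds for $j=0$. For the induction step, apply the product-to-sum formulas to the integrand of $I_j$. In the even case it becomes a combination of sines with $a$ even and $|b|\le j$. These integrate to cosines and a constant. In the odd case it becomes a combination of cosines with $a$ odd and $|b|\le j$. Their frequencies are nonzero because $j<N$, so they integrate to sines. This proves the claim, and $I_k(\pi)=0$ follows.
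\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:lower}}]
\textbf{Step 1: A localized function with vanishing moments.}
Let $N=\max\{m,2d\}$ and $x=\theta-\pi/2$. Put $\lambda_k=(N-|k|)/N^2$ and $j_k=4N+2k$ for $|k|<N$. Using the expansion of the Fej\'er kernel, define
\[
e(u(\theta))=\sin(4Nx)\Big(\frac{\sin Nx}{N\sin x}\Big)^2=\sum_{|k|<N}\lambda_k\sin(j_kx).
\]
Then $|e|\le1$. Since $du=\frac12\cos x\,dx$, also $\int_0^1|e|\,du\le\pi/(2N)$.

Each $j_k$ is even and at least $2N+2$, and $\sin(j_kx)=\pm\sin(j_k\theta)$. For a polynomial $P$ of degree at most $2N$, the function $P(u(\theta))\sin\theta$ is a sine polynomial of degree at most $2N+1$. Hence $\int_0^1eP\,du=0$. Finally, $\sum_k\lambda_k=1$ and $\sum_k\lambda_kj_k=4N$, so Jensen's inequality gives
\begin{equation}\label{eq:half}
\int_{1/2}^1e\,du=\frac12\sum_k\lambda_k\frac{j_k}{j_k^2-1}\ge\frac1{8N}.
\end{equation}

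\textbf{Step 2: The bound on $\rho$.}
Let $e^+$ and $e^-$ be the positive and negative parts of $e$. They have a common integral $\eta\le\pi/(4N)$. Define
\[
g_\pm=2(1-\eta)\one_{[0,1/2]}+e^\pm,\qquad h_\pm=(3-g_\pm)/2 .
\]
These are probability densities on $[0,1]$ with $\frac13g_\pm+\frac23h_\pm=1$. So $\frac13\prod_ig_\pm(u_i)+\frac23\prod_ih_\pm(u_i)$ is the density of a copula $C_\pm$. Since $g_+-g_-=e$, the moments of $C_+$ and $C_-$ agree whenever $\max_ik_i\le2N$. By Theorem~\ref{thm:pairs}(i), no $m$-score separates them.

Put $s_\pm=\int_0^{1/2}g_\pm\,du\in[1-\eta,1]$. By \eqref{eq:half}, $s_--s_+\ge1/(8N)$. Moreover,
\[
C_\pm(\tfrac12,\ldots,\tfrac12)=\chi(s_\pm),\qquad\text{where }\chi(s)=\tfrac13s^d+\tfrac23\big(\tfrac34-\tfrac s2\big)^d .
\]
Since $N\ge2d\ge4$, every $s\in[1-\eta,1]$ satisfies $0\le\frac34-\frac s2\le\frac s2$ and $s^{d-1}\ge1-\pi/8>0.6$. Thus $\chi'(s)=\frac d3[s^{d-1}-(\frac34-\frac s2)^{d-1}]\ge d/10$ on this interval. Therefore
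\[
\|C_+-C_-\|_\infty\ge\frac d{80N}\ge\frac1{160}\min\Big\{1,\frac dm\Big\}.
\]

\textbf{Step 3: A pair for i.i.d.\ windows.}
Put $\nu=\sqrt{d-1}$ and $q=\lceil2\nu\rceil$, so that $2\le q\le3\nu$. Now let $N$ be the multiple of $q$ with $2m<N\le2m+q$, and let $f$ be as in Lemma~\ref{lem:uhrig}. Let $\omega=1$ on $[0,\frac12]$ and $\omega=-1$ on $(\frac12,1]$. Both $f$ and $\omega$ are bounded by one and have integral zero. Hence
\[
\prod_{i=1}^{d-1}\big(1\pm\omega(u_d)f(u_i)\big)
\]
is the density of a copula $\tilde C_\pm$. Let $\bU^\pm$ be an i.i.d.\ window of length $m$ from $\tilde C_\pm$.

Condition on the $d$th coordinates of the $2m$ vectors in $(\bU^\pm,\bV)$, whose joint law does not depend on the sign. The remaining entries are then independent. In each coordinate $i<d$, the $t$th entry has density $1\pm\omega_tf$. Here $\omega_t\in\{-1,1\}$ is fixed by the conditioning for $t\le m$, and $\omega_t=0$ for $t>m$. The probability that the entries are ordered according to a permutation $\tau$ is
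\[
\int_{0<x_1<\cdots<x_{2m}<1}\ \prod_{j=1}^{2m}\big(1\pm\omega_{\tau(j)}f(x_j)\big)\,dx .
\]
Expand the product. Terms with an even number of factors $f$ do not depend on the sign. The others vanish by Lemma~\ref{lem:uhrig}, because $2m<N$. So $R(\bU^+,\bV)$ and $R(\bU^-,\bV)$ have the same law. By Lemma~\ref{lem:ramsey}, no $m$-score separates $\tilde C_+$ and $\tilde C_-$ on i.i.d.\ windows.

\textbf{Step 4: The bound on $\rho^{\iid}$.}
Let $\theta_0=\pi-\pi/q$ and $v=u(\theta_0)=\cos^2(\pi/(2q))$. Then $v\ge1-\pi^2/(16\nu^2)$, so $v^{d-2}\ge1-\pi^2/16>0.38$. Since $N\theta_0$ is a multiple of $\pi$, the integral $A=\int_0^vf\,du$ satisfies
\[
|A|=\frac{N\sin\theta_0}{2(N^2-1)}\ge\frac1{qN}.
\]
We have $\tilde C_\pm(v,\ldots,v,\frac12)=\frac12(v\pm A)^{d-1}$. The binomial theorem now gives
\[
\|\tilde C_+-\tilde C_-\|_\infty\ge(d-1)v^{d-2}|A|\ge\frac{0.38\,\nu}{3(2m+3\nu)}\ge\frac1{40}\min\Big\{1,\frac\nu m\Big\}.\qedhere
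\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:test}}]
Put $\delta_{t,m}=D_m(C_{1t},C_t)-D_m(C_{2t},C_t)\in[-2,2]$. Given $\G_{t-1}$, the tuple $X_{t:t+m-1}$ is a window with copula $C_t$. So $\E[d_{t,m}\mid\G_{t-1}]=\delta_{t,m}$ by Lemma~\ref{lem:div}. Let
\[
Z_m=\sum_{t=1}^{n-m+1}(d_{t,m}-\delta_{t,m}),\qquad Z=\sum_{m=1}^n\pi_mZ_m .
\]
For each $m\ge1$, fewer than $m$ of the terms $\delta_{1,m},\ldots,\delta_{n,m}$ are missing from $Z$. Hence $|n(\bar d_n-\bar\delta_n)-Z|\le2\bar m$.

The variable $d_{t,m}$ is $\G_{t+m-1}$-measurable. By \eqref{eq:score}, it lies in a $\G_{t-1}$-measurable interval of length $4$. Splitting $t$ into residue classes modulo $m$ writes $Z_m$ as a sum of $m$ martingales, each with at most $n/m$ increments. By Hoeffding's lemma, each increment has conditional moment generating function at most $e^{2\lambda^2}$. H\"older's inequality, applied first over the residue classes and then with the weights $\pi_m$, gives
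\[
\E[e^{\lambda Z_m}]\le e^{2\lambda^2nm},\qquad \E[e^{\lambda Z}]\le e^{2\lambda^2n\bar m}\qquad\text{for all }\lambda\in\R .
\]
Therefore $\Pr\{\pm Z>x\}\le\exp(-x^2/(8n\bar m))$ for $x>0$. Taking $x=\sqrt{8n\bar m\log(1/\alpha)}$ proves both inequalities and the level statement. The power statement follows because $\sqrt n(\bar d_n-\bar\delta_n)$ is bounded in probability and $\sqrt n\,c_n$ is bounded.
\end{proof}

\end{document}
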